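\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Weighted well-posedness for the fractional KdV equation]
{A short proof of weighted well-posedness for the generalized fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cunha and Ria\~no on local well-posedness of the generalized fractional KdV equation in $H^s(\R^d)\cap L^2(|x|^{2r}\,dx)$. One energy estimate for the Littlewood--Paley pieces of the solution, with a weight that depends on the frequency, covers all dimensions, dispersions $0<a<2$, powers and admissible weights. The only commutators with weights that appear are integral operators whose kernels can be estimated in absolute value. The proof requires only $s>\frac d2+1$ and $s\geq ar$, and we show that the second condition is necessary. The unique continuation principles at infinity follow from the same estimate.
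\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem (IVP) for the generalized fractional Korteweg--de Vries equation (fKdV)
\begin{equation}\label{fKdV}
\left\{\begin{aligned}
&\p_t u-\p_{x_1}D^a u+\nu u^{k-1}\p_{x_1}u=0,\qquad x\in\R^d,\ t\in\R,\\
&u(x,0)=u_0(x).
\end{aligned}\right.
\end{equation}
Throughout, $u$ is real valued, $d\geq1$ and $k\geq 2$ are integers, $\nu\in\{1,-1\}$, $0<a<2$, and $D^a$ is the Fourier multiplier with symbol $|\xi|^a$. For $d=a=1$ and $k=2$ this is the Benjamin--Ono equation \cite{Benjamin,Ono}. The limiting value $a=2$ corresponds to the KdV and Zakharov--Kuznetsov equations.

The KdV flow preserves the Schwartz class \cite{Kato}. For $0<a<2$ the symbol $\xi_1|\xi|^a$ is not smooth at the origin, and only a limited amount of decay persists. This was found for the Benjamin--Ono equation by I\'orio \cite{Iorio1,Iorio2}, and the exact range of weights is due to Fonseca and Ponce \cite{FP}; see also \cite{FLP1}. For $k=2$, other dispersions on the line were treated in \cite{FLP2,R2}, and the case $a=1$, $d\geq 2$ in \cite{R1}. Cunha and Ria\~no \cite{CR} then dealt with all $d$, $a$ and $k$.

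Their proof has two parts. For weights of order $r<1$ it is an energy estimate, based on Calder\'on-type commutator estimates and fractional Leibniz rules. For $r\geq1$ it estimates the linear group through a case analysis involving Stein's fractional derivative, the Hardy--Littlewood--Sobolev inequality and weighted interpolation, and then iterates Duhamel's formula to raise the weight. Recently, for the dispersion generalized Benjamin--Ono equation on the line, persistence under the sharp relation $s\geq ar$ between regularity and decay was obtained by Fonseca, Ria\~no and Rodr\'iguez-Blanco \cite{FRR}, and by these authors together with Linares, M\'endez and Ponce \cite{FLMPRR}. Extending \cite{LP}, these papers also show that decay at two times forces regularity. They rely on weighted energy estimates and pseudo-differential calculus.

Our aim is to prove the theorem of \cite{CR} by one elementary argument. Beyond the classical unweighted theory in $H^s$, it uses Plancherel's theorem, Taylor's formula, and the inequalities of Young, Cauchy--Schwarz and Gronwall.

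\subsection{Main Results}

We write $\jp{x}=1+|x|$, $L=\p_{x_1}D^a$, and
\[
L^2_r=L^2(\jp{x}^{2r}dx),\qquad Z_{s,r}=H^s\cap L^2_r=H^s(\R^d)\cap L^2(|x|^{2r}dx).
\]
We call \eqref{fKdV} locally well-posed in a space $X$ if for each ball of $X$ there is $T>0$ such that every $u_0$ in the ball has a unique solution in $C([0,T];X)$, and this solution depends continuously on $u_0$.

\begin{theorem}\label{main}
Let $r>0$, $s>\frac d2+1$ and $s\geq ar$.
\begin{itemize}
\item[(i)] If $r<a+1+\frac d2$, then \eqref{fKdV} is locally well-posed in $Z_{s,r}$.
\item[(ii)] If $a+1+\frac d2\leq r<a+2+\frac d2$, then \eqref{fKdV} is locally well-posed in $\{f\in Z_{s,r}:\int f\,dx=0\}$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{CR}, with weaker hypotheses when $r\geq1$ and with one necessary correction when $r<1$; see Remark (a) below. We deduce it from a linear statement.

\begin{lemma}\label{linear}
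Let $r>0$, and let $m\geq0$ be the least integer such that $r<a+1+m+\frac d2$. Let $u\in C([0,T];H^{ar})$ be a real solution of $\p_tu=Lu+F$, where $u(0)\in L^2_r$, $F\in C([0,T];L^2)$, and
\[
|F|\leq A|u|+G
\]
for a constant $A$ and a function $G(t)$ that is bounded in $L^2_r$. If $m\geq1$, suppose also that
\begin{equation}\label{moments}
\int x^\beta u(x,t)\,dx=0\qquad\text{for } |\beta|<m,\ t\in[0,T].
\end{equation}
Then $u\in C([0,T];L^2_r)$ and, with $C=C(d,a,r,A,T)$,
\begin{equation}\label{linest}
\sup_{[0,T]}\|u\|_{L^2_r}\leq C\Big(\|u(0)\|_{L^2_r}+\sup_{[0,T]}\|u\|_{H^{ar}}+\sup_{[0,T]}\|G\|_{L^2_r}\Big).
\end{equation}
\end{lemma}

The idea of the proof is as follows. Waves of frequency $N$ move with speed about $N^a$. We therefore measure the dyadic piece $u_N$ with the weight
\[
\big(\jp{x}^r-N^{ar}\big)_+ .
\]
What this weight omits is at most $N^{ar}\|u_N\|_{L^2}$, which the $H^{ar}$ norm controls. Up to an additive constant, which no commutator sees, the weight equals $\max\{\jp x,N^a\}^r$. The logarithmic gradient of this function is $O(N^{-a})$, and this exactly compensates for the speed. Hence the commutator with $L$ loses no derivatives. The weight is also smaller than $\jp x^r$, so no derivative falls on $F$, and the nonlinearity can be treated as a bounded potential times $u$.

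The remaining results are not needed for Theorem \ref{main}. They show that its hypotheses are sharp.

\begin{proposition}\label{ill}
Let $\frac d2+1<s<ar$. There are Schwartz functions with zero mean, tending to $0$ in $Z_{s,r}$, whose solutions exist on a common interval $[0,T]$ and have $L^2_r$ norms tending to $\infty$ at every $t\in(0,T]$.
\end{proposition}

\begin{theorem}\label{ucp}
Let $s>\frac d2+1$, $s\geq ar$, and let $u\in C([0,T];H^s)$ solve \eqref{fKdV} with $u_0\in L^2_r$. Let $0<t\leq T$.
\begin{itemize}
\item[(i)] If $r=a+1+\frac d2$, then $u(t)\in L^2_r$ if and only if $\int u_0\,dx=0$.
\item[(ii)] If $r=a+2+\frac d2$ and $\int u_0\,dx=0$, then $u(t)\in L^2_r$ if and only if
\[
\int_0^t\!\!\int x_j\,u(x,\tau)\,dx\,d\tau=0\qquad\text{for } j=1,\dots,d.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{three}
Let $k$ be even, $r=a+2+\frac d2$, $s>\frac d2+1$, $s\geq ar$, and let $u\in C([0,T];H^s)$ solve \eqref{fKdV}. Suppose that $u(t)\in L^2_r$ at three distinct times, or at two distinct times at one of which $\int x_1u\,dx=0$. Then $u\equiv0$.
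\end{corollary}

\noindent{\bf Remarks.} (a) For $r\geq1$, \cite[Theorem 1.1]{CR} assumes $s>\frac d2+1$, $s\geq ar+1$, and a further restriction on $s$ depending on $d$ and $k$. These cases are all contained in Theorem \ref{main}. For $r<1$ it is stated under the sole assumption $s>\frac d2+1$, although its proof uses the $H^a$ norm of the solution. That assumption implies $s\geq ar$ except when $d=1$ and $\frac32<s<ar$. In this exceptional range continuous dependence fails, by Proposition \ref{ill}. Thus Theorem \ref{main} covers every case in which the original statement is true.

\smallskip
\noindent(b) It was conjectured in \cite[Remark (b)]{CR} that $s\geq ar$ is the right condition. Theorem \ref{main} and Proposition \ref{ill} confirm this for $s>\frac d2+1$. For the dispersion generalized Benjamin--Ono equation the credit for this belongs to \cite{FRR,FLMPRR}. We do not consider $s\leq\frac d2+1$. Theorem \ref{ucp} and Corollary \ref{three} recover \cite[Theorems 1.4 and 1.5, Corollary 1.6]{CR}.

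\smallskip
\noindent(c) Several ingredients are borrowed. Energy estimates with truncated weights are used as in \cite{FP}. The role of the group velocity is well known; see the introduction of \cite{FLMPRR}. Lemma \ref{LPlemma} is a version of a standard fact about weighted spaces \cite[Chapter 4]{ET}. Bounding a commutator by the first moment of a kernel is a textbook device \cite[Chapter 2]{BCD}. Far-field expansions led by the moments of the solution are familiar for fractional diffusion; see \cite{BK}. The deduction of Corollary \ref{three} from Theorem \ref{ucp} is that of \cite{FP,FLP2,CR}. The simplification comes from combining the frequency-dependent weight with the kernel of $L$ in physical space.

\subsection*{Organization of the paper}
Section \ref{prelim} introduces the weights and proves the commutator estimates. Lemma \ref{linear} is proved in Section \ref{linsec}, and Theorem \ref{main} in Section \ref{wpsec}. The sharpness results are proved in Section \ref{ucsec}. No result of \cite{CR} is used.

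\section{Notation and Preliminaries}\label{prelim}

We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and inner product of $L^2(\R^d)$, and we set $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The constants implicit in $\les$ and $\sim$ never depend on the parameters $N$ and $M$ introduced below.

Fix a radial $\phi\in C_c^\infty(\R^d)$ with $0\leq\phi\leq1$, $\phi=1$ for $|\xi|\leq1$, and $\phi=0$ for $|\xi|\geq2$. The letter $N$ ranges over $1,2,4,\dots$. Let $P_N$ be the multiplier with symbol $\phi(\xi)$ if $N=1$ and $\phi(\xi/N)-\phi(2\xi/N)$ otherwise, and put $f_N=P_Nf$. Thus $P_N$ is convolution with $N^d\kappa(Nx)$, where $\kappa$ is one of two fixed real Schwartz functions. By Plancherel's theorem,
\begin{equation}\label{planch}
\sum_NN^{2\sigma}\|f_N\|^2\sim\|f\|_{H^\sigma}^2 .
\end{equation}

\subsection{Kernel estimates}

Define the Schwartz function $g$ by $\widehat g(\xi)=\phi(\xi/2)$.

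\begin{lemma}\label{kernel}
If $q\in C^\infty(\R^d\setminus\{0\})$ is homogeneous of degree $b>0$, then $|(q\widehat g)^\vee(x)|\les\jp x^{-d-b}$.
\end{lemma}

\begin{proof}
The function $\widehat\psi(\xi)=q(\xi)(\widehat g(\xi)-\widehat g(2\xi))$ belongs to $C_c^\infty$, and $q\widehat g=\sum_{j\geq0}2^{-jb}\widehat\psi(2^j\,\cdot)$. Hence
\[
|(q\widehat g)^\vee(x)|\leq\sum_{j\geq0}2^{-j(d+b)}|\psi(2^{-j}x)|\les\sum_{j\geq0}\frac{2^j}{(2^j+|x|)^{d+b+1}}\les\jp x^{-d-b}.\qedhere
\]
\end{proof}

Let $K=Lg$, $K_N(x)=N^{d+1+a}K(Nx)$ and $L_Nf=K_N*f$. The symbol of $L_N$ is $i\xi_1|\xi|^a\phi(\xi/2N)$. So $L_N$ is bounded and skew-adjoint on $L^2$, it preserves real functions, and $Lf_N=L_Nf_N$. Lemma \ref{kernel} and scaling give
\begin{equation}\label{KN}
|\p^\beta K_N(z)|\les|z|^{-d-1-a-|\beta|},\qquad\int|z|\,|K_N(z)|\,dz\les N^a .
\end{equation}

\subsection{Commutator estimates}

For $r>0$ and $1\leq M\leq\infty$, set
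\[
\lambda=\min\{\jp x,M\},\qquad\lambda_N=\max\{\lambda,N^a\},\qquad w_N=\lambda_N^r-N^{ar}=(\lambda^r-N^{ar})_+ .
\]
The functions $\lambda$ and $\lambda_N$ are $1$-Lipschitz, and
\begin{equation}\label{weights}
0\leq w_N\leq\lambda^r\leq\lambda_N^r,\qquad\frac{\lambda_N(x)}{\lambda_N(y)}\leq\max\Big\{1,\frac{\jp x}{\jp y}\Big\}.
\end{equation}
We will twice use the elementary inequality
\begin{equation}\label{theta}
|\theta^r-1|\les|\theta-1|(1+\theta)^r,\qquad\theta>0.
\end{equation}

\begin{lemma}\label{LPlemma}
For $f\in L^2$ and $1\leq M\leq\infty$, we have $\sum_N\|\lambda^rf_N\|^2\sim\|\lambda^rf\|^2$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume $M<\infty$. Taking $\theta=\lambda(x)/\lambda(y)$ in \eqref{theta} gives
\[
|\lambda(x)^r-\lambda(y)^r|\les|x-y|\jp{x-y}^r\lambda(y)^{r-1}.
\]
By Young's inequality, $\|\lambda^rf_N-P_N(\lambda^rf)\|\les N^{-1}\|\lambda^{r-1}f\|$. Hence, for every $\varepsilon>0$,
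\[
\Big|\Big(\sum_N\|\lambda^rf_N\|^2\Big)^{\frac12}-\Big(\sum_N\|P_N(\lambda^rf)\|^2\Big)^{\frac12}\Big|\les\|\lambda^{r-1}f\|\leq\varepsilon\|\lambda^rf\|+\varepsilon^{-r}\|f\| .
\]
By \eqref{planch}, the second sum is comparable to $\|\lambda^rf\|^2$. Since $\lambda\geq1$, each side of the claimed equivalence controls $\|f\|^2$. It remains to take $\varepsilon$ small.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{comm}
Let $M<\infty$, let $m\geq0$ be an integer, and let $0<r<a+1+m+\frac d2$.
\begin{itemize}
\item[(i)] If $m=0$, then $\|[w_N,L_N]f\|\les\|\lambda_N^rf\|$ for all $f\in L^2$.
\item[(ii)] If $m\geq1$ and $\rho>m+\frac d2$, then $\|[w_N,L_N]f\|\les\|\lambda_N^rf\|+\|f\|_{L^2_\rho}$ for all $f\in L^2_\rho$ such that $\int y^\beta f\,dy=0$ for $|\beta|<m$.
\end{itemize}
\end{lemma}

\begin{proof}
The commutator has kernel $K_N(x-y)(w_N(x)-w_N(y))$. Let
\[
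\Omega=\{(x,y):\jp x>2\jp y\},\qquad\mathcal I(x)=w_N(x)\int\mathbf 1_\Omega(x,y)K_N(x-y)f(y)\,dy .
\]
On $\Omega$ we have $|x-y|>\jp x/2>1$. Off $\Omega$, the ratio $\theta=\lambda_N(x)/\lambda_N(y)$ is at most $2$ by \eqref{weights}, and $|\theta-1|\leq N^{-a}|x-y|$. So \eqref{theta} gives
\[
|w_N(x)-w_N(y)|=|\theta^r-1|\,\lambda_N(y)^r\les N^{-a}|x-y|\,\lambda_N(y)^r\qquad\text{off }\Omega .
\]
Using also $w_N(y)\leq\lambda_N(y)^r$ on $\Omega$, we obtain
\[
\big|[w_N,L_N]f-\mathcal I\big|\les H_N*|\lambda_N^rf|,\qquad H_N(z)=\big(N^{-a}|z|+\mathbf 1_{|z|>1}\big)|K_N(z)| .
\]
By \eqref{KN}, $\|H_N\|_{L^1}\les1$. In view of Young's inequality, it only remains to bound $\|\mathcal I\|$.

(i) Choose $\gamma$ with $\max\{r,\frac d2\}<\gamma<a+1+\frac d2$. On $\Omega$, \eqref{weights} gives $w_N(x)\leq\jp x^\gamma\jp y^{-\gamma}\lambda_N(y)^r$. By \eqref{KN} and the Cauchy--Schwarz inequality,
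\[
|\mathcal I(x)|\les\jp x^{\gamma-d-1-a}\int\jp y^{-\gamma}|\lambda_N^rf|\,dy\les\jp x^{\gamma-d-1-a}\|\lambda_N^rf\| .
\]
The last exponent is less than $-\frac d2$, so $\|\mathcal I\|\les\|\lambda_N^rf\|$.

(ii) We have $\mathcal I(x)=0$ for $|x|\leq1$. For $|x|>1$ and all $y$, \eqref{KN} implies
\[
\Big|\mathbf 1_\Omega(x,y)K_N(x-y)-\sum_{|\beta|<m}\frac{(-y)^\beta}{\beta!}\p^\beta K_N(x)\Big|\les\frac{\jp y^m}{\jp x^{d+1+a+m}} .
\]
Indeed, on $\Omega$ this is Taylor's formula, because $|x-\tau y|>\jp x/2$ for $0\leq\tau\leq1$. Off $\Omega$ each term of the sum obeys the bound, because $\jp x\leq2\jp y$. The sum integrates to zero against $f(y)$, and $w_N\leq\jp x^r$. Therefore
\[
|\mathcal I(x)|\les\jp x^{r-d-1-a-m}\int\jp y^m|f|\,dy\les\jp x^{r-d-1-a-m}\|f\|_{L^2_\rho}.
\]
The exponent is again less than $-\frac d2$.
\end{proof}

\section{Proof of Lemma \ref{linear}}\label{linsec}

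Our energy is
\[
E_M(f)=\sum_N\|w_Nf_N\|^2 .
\]
Since $w_N+N^{ar}=\lambda_N^r=\max\{\lambda^r,N^{ar}\}$, \eqref{planch} and Lemma \ref{LPlemma} give
\begin{equation}\label{equiv}
E_M(f)+\|f\|_{H^{ar}}^2\sim\sum_N\|\lambda_N^rf_N\|^2\sim\|\lambda^rf\|^2+\|f\|_{H^{ar}}^2 .
\end{equation}

Let $Q$ be the quantity in parentheses in \eqref{linest}, and let $M<\infty$. We prove the lemma by induction on $m$, starting with the bound
\begin{equation}\label{sumcomm}
\sum_N\|[w_N,L_N]u_N\|^2\les E_M(u)+Q^2 .
\end{equation}
For $m=0$ this follows from Lemma \ref{comm} (i) and \eqref{equiv}. For $m\geq1$, put $\rho=m+\frac{d+a}2$. Then $\rho<a+m+\frac d2\leq r$, so the induction hypothesis applies with $\rho$ in place of $r$. Together with Lemma \ref{LPlemma} it yields $\sum_N\|u_N\|_{L^2_\rho}^2\les\|u\|_{L^2_\rho}^2\les Q^2$. Convolution with a Schwartz function preserves \eqref{moments}. Hence Lemma \ref{comm} (ii) applies to each $u_N$, and \eqref{sumcomm} follows.

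Each $u_N$ belongs to $C^1([0,T];L^2)$ and solves $\p_tu_N=L_Nu_N+F_N$. The weights $w_N$ are bounded, and they vanish identically when $N^a\geq M$. Since $L_N$ is skew-adjoint,
\[
\frac{d}{dt}E_M(u)=2\sum_N\big([w_N,L_N]u_N+w_NF_N,\ w_Nu_N\big).
\]
By \eqref{weights}, Lemma \ref{LPlemma} and \eqref{equiv},
\[
\sum_N\|w_NF_N\|^2\les\|\lambda^rF\|^2\les\|\lambda^ru\|^2+Q^2\les E_M(u)+Q^2 .
\]
Combining this with \eqref{sumcomm}, we get
\begin{equation}\label{gron}
\Big|\frac d{dt}E_M(u)\Big|\les E_M(u)+Q^2 .
\end{equation}
As $E_M(u(0))\les Q^2$, Gronwall's inequality gives $E_M(u(t))\les Q^2$ on $[0,T]$. Letting $M\to\infty$ in \eqref{equiv} proves \eqref{linest}.

It remains to prove continuity in time. By \eqref{gron}, the functions $E_M(u(t))$ are Lipschitz uniformly in $M$, so their monotone limit $E_\infty(u(t))$ is continuous. By \eqref{equiv}, $(E_\infty(f)+\|f\|_{H^{ar}}^2)^{1/2}$ is an equivalent Hilbert norm on $Z_{ar,r}$, and we have just seen that this norm of $u(t)$ is continuous. Moreover $u$ is weakly continuous in $Z_{ar,r}$, being bounded there and continuous in $L^2$. Hence $u\in C([0,T];Z_{ar,r})$. \qed

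\section{Well-posedness in weighted spaces}\label{wpsec}

Like \cite{CR}, we start from the classical local theory in $H^s$, which involves no weights and makes no use of dispersion. For completeness, its standard proof is recalled in Section \ref{Hssec}.

\begin{lemma}\label{Hs}
For $s>\frac d2+1$, the IVP \eqref{fKdV} is locally well-posed in $H^s$. The solutions conserve the $L^2$ norm, and $T$ can be chosen so that $\sup_{[0,T]}\|u\|_{H^s}\leq2\|u_0\|_{H^s}$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}\label{mainsec}

\emph{Persistence.} Let $u_0$ belong to the space in (i) or (ii), and let $u\in C([0,T];H^s)$ be a solution with this initial value. By Sobolev embedding, $F=-\nu u^{k-1}\p_{x_1}u$ belongs to $C([0,T];L^2)$ and satisfies $|F|\leq A|u|$ with $A\les\sup_{[0,T]}\|u\|_{H^s}^{k-1}$. In case (i), Lemma \ref{linear} with $m=0$ and $G=0$ gives $u\in C([0,T];Z_{s,r})$.

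In case (ii), case (i) with the weight $\frac d2+1$ shows that $u\in C([0,T];L^1)$. Both sides of the identity
\begin{equation}\label{fourier}
\widehat u(\xi,t)-\widehat{u_0}(\xi)=i\xi_1\int_0^t\Big(|\xi|^a\widehat u(\xi,\tau)-\frac\nu k\widehat{u^k}(\xi,\tau)\Big)d\tau
\end{equation}
are then continuous in $\xi$. Setting $\xi=0$ gives $\int u(t)\,dx=\int u_0\,dx=0$. So Lemma \ref{linear} applies with $m=1$, and again $u\in C([0,T];Z_{s,r})$.

Existence and uniqueness now follow from Lemma \ref{Hs}. By \eqref{linest}, data in a fixed ball give solutions that are bounded in $C([0,T];Z_{s,r})$.

\smallskip
\emph{Continuous dependence.} Let $u$ and $v$ be two such solutions, and let $z=u-v$. In case (ii), $z$ has zero mean. We have
\[
|\p_tz-Lz|=\big|(u^{k-1}-v^{k-1})\p_{x_1}u+v^{k-1}\p_{x_1}z\big|\leq C|z|+C\|z\|_{H^s}|v| ,
\]
where $C$ depends on the ball. Lemma \ref{linear} with $G=C\|z\|_{H^s}|v|$ gives
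\[
\sup_{[0,T]}\|z\|_{L^2_r}\les\|z(0)\|_{L^2_r}+\sup_{[0,T]}\|z\|_{H^s}.
\]
By Lemma \ref{Hs}, the right-hand side tends to zero as $v(0)\to u(0)$ in $Z_{s,r}$. \qed

\subsection{The unweighted theory}\label{Hssec}

The following proof of Lemma \ref{Hs} is the energy method with the approximation argument of Bona and Smith \cite{BS}, in the dyadic form described in \cite{IT}. Let $J^\sigma=(1-\Delta)^{\sigma/2}$. For $\sigma>1$, the Kato--Ponce inequalities \cite{KP} state that
\begin{align*}
\|[J^\sigma,f]h\|&\les\|\nabla f\|_{L^\infty}\|h\|_{H^{\sigma-1}}+\|f\|_{H^\sigma}\|h\|_{L^\infty},\\
\|fh\|_{H^\sigma}&\les\|f\|_{L^\infty}\|h\|_{H^\sigma}+\|f\|_{H^\sigma}\|h\|_{L^\infty}.
\end{align*}
Put $\mathcal N(u)=\nu u^{k-1}\p_{x_1}u=\frac\nu k\p_{x_1}(u^k)$. These inequalities and integration by parts give
\begin{align}
|(\mathcal N(u),u)_{H^\sigma}|&\les\|u\|_{H^s}^{k-1}\|u\|_{H^\sigma}^2,\qquad u\in H^{\sigma+1},\ \sigma\geq s,\label{en1}\\
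|(\mathcal N(u)-\mathcal N(v),u-v)|&\les(\|u\|_{H^s}+\|v\|_{H^s})^{k-1}\|u-v\|^2 .\label{en2}
\end{align}
The operator $L$ contributes nothing to the energy identities. At the $L^2$ level these identities hold for solutions bounded in $H^s$, because $2s>1+a$. Such solutions therefore conserve the $L^2$ norm, and by \eqref{en2} they satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}\|u-v\|\les\|u(0)-v(0)\| .
\end{equation}
In particular they are unique.

Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\leq n\}$, and let $u_0$ lie in a fixed ball of $H^s$. Consider the ordinary differential equation $\p_tu^{(n)}=Lu^{(n)}-\Pi_n\mathcal N(u^{(n)})$ in $\Pi_nL^2$, with initial value $\Pi_nu_0$. By \eqref{en1}, there is $T>0$ depending only on the ball such that $u^{(n)}$ exists on $[0,T]$ and
\begin{equation}\label{apriori}
\sup_{[0,T]}\|u^{(n)}\|_{H^\sigma}\leq2\|u_0\|_{H^\sigma},\qquad\sigma=s,\ s+1 .
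\end{equation}
(For $\sigma=s+1$ the right-hand side may be infinite.) Since $\|(I-\Pi_n)\mathcal N(u^{(n)})\|\les n^{1-s}$, \eqref{en2} shows that $u^{(n)}$ is a Cauchy sequence in $C([0,T];L^2)$. Its limit $S(u_0)$ solves \eqref{fKdV} and inherits \eqref{apriori}.

Let $S_j(u_0)=S(\Pi_{2^j}u_0)$. Interpolating between $L^2$ and $H^{s+1}$ with \eqref{lip} and \eqref{apriori}, we see that $S_j$ is a continuous map from the ball into $C([0,T];H^s)$. In the same way, $\delta_j=S_{j+1}(u_0)-S_j(u_0)$ satisfies
\[
\|\delta_j(t)\|_{H^\sigma}\les2^{j(\sigma-s)}c_j\quad\text{for }0\leq\sigma\leq s+1,\qquad c_j:=2^{-j}\|\Pi_{2^{j+1}}u_0\|_{H^{s+1}} .
\]
For $i\leq j$ it follows that $|(\delta_i,\delta_j)_{H^s}|\leq\|\delta_i\|_{H^{s+1}}\|\delta_j\|_{H^{s-1}}\les2^{i-j}c_ic_j$. Hence
\[
\sup_{[0,T]}\|S(u_0)-S_l(u_0)\|_{H^s}^2\les\sum_{j\geq l}c_j^2\les\int\min\{1,4^{-l}\jp\xi^2\}\jp\xi^{2s}|\widehat{u_0}|^2\,d\xi .
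\]
This tends to zero as $l\to\infty$, uniformly for $u_0$ in compact subsets of the ball. So $S$ is also a continuous map into $C([0,T];H^s)$. \qed

\section{Unique continuation principles and further results}\label{ucsec}

At the critical weights we subtract from $u$ an explicit function with the same moments, and apply Lemma \ref{linear} to the difference.

\begin{proof}[Proof of Theorem \ref{ucp}]
Write $r=a+m+\frac d2$, where $m=1$ in (i) and $m=2$ in (ii). By the persistence step of Section \ref{mainsec}, $u\in C([0,T];L^2_\rho)$ for all $0<\rho<r$. In particular $\jp xu\in C([0,T];L^1)$. Evaluating \eqref{fourier} and its gradient at $\xi=0$, we find that $c=\int u\,dx$ is constant and that $\mu(t)=\int x\,u(x,t)\,dx\in\R^d$ satisfies
\begin{equation}\label{mu}
\mu'(t)=\frac\nu k\Big(\int u^k\,dx\Big)e_1 .
\end{equation}
Let $\Theta(t)=\int_0^t\mu\,d\tau$. Recalling that $K=Lg$, define $h$ as follows:
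\begin{align*}
&m=1:&h&=c\,g+c\,tK,&\p_th-Lh&=-c\,tLK;\\
&m=2:&h&=-\mu\cdot\nabla g-\Theta\cdot\nabla K,&\p_th-Lh&=-\mu'\cdot\nabla g+\Theta\cdot\nabla LK .
\end{align*}
Near $\xi=0$ we have $\widehat h=c+O(|\xi|^{1+a})$ and $\widehat h=-i\mu\cdot\xi+O(|\xi|^{2+a})$, respectively. Thus $z=u-h$ satisfies \eqref{moments}. By Lemma \ref{kernel},
\[
|h|\les\jp x^{-d-m-a},\qquad|\p_th-Lh|\les\jp x^{-d-m-1-2a}.
\]
The function $V=-\nu u^{k-2}\p_{x_1}u$ belongs to $C([0,T];L^2\cap L^\infty)$, and
\[
\p_tz-Lz=Vz+Vh-(\p_th-Lh).
\]
The last two terms are bounded in $L^2_r$. Lemma \ref{linear} therefore gives $z(t)\in L^2_r$ for all $t$. Since $g$ is a Schwartz function, $u(t)\in L^2_r$ if and only if $\Psi=(q\widehat g)^\vee\in L^2_r$, where
\[
q(\xi)=ict\,\xi_1|\xi|^a\quad(m=1),\qquad q(\xi)=(\Theta(t)\cdot\xi)\,\xi_1|\xi|^a\quad(m=2).
\]

It remains to show that $\Psi\in L^2_r$ forces $q=0$. The functions $\Psi_N(x)=N^{d+m+a}\Psi(Nx)$ have Fourier transform $q(\xi)\widehat g(\xi/N)$, so they converge to $q^\vee$ as tempered distributions. If $\Psi\in L^2_r$, then for each $\varepsilon>0$,
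\[
\big\||x|^r\Psi_N\big\|_{L^2(|x|>\varepsilon)}=\big\||x|^r\Psi\big\|_{L^2(|x|>N\varepsilon)}\longrightarrow0 .
\]
Hence $q^\vee$ is supported at the origin, and $q$ is a polynomial. It is homogeneous of degree $m+a\in(m,m+2)$, so if it were nonzero its degree would be $m+1$. This is incompatible with $q(-\xi)=(-1)^mq(\xi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
We apply Theorem \ref{ucp} after translating in time. By (i), $u$ has zero mean from the first of the given times on. By (ii), the first component $\mu_1$ of $\mu$ has integral zero between any two consecutive given times, so it vanishes strictly between them. Under either hypothesis, $\mu_1$ thus has two distinct zeros. By Rolle's theorem and \eqref{mu}, $\int u^k\,dx=0$ at some time. Since $k$ is even and the $L^2$ norm is conserved, $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ill}]
Fix $\sigma\in(s,ar)$. For $N\geq8$, let
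\[
u_0=N^{-\sigma}\operatorname{Re}\big(e^{iNx_1}g\big).
\]
Then $\int u_0\,dx=0$, $\|u_0\|\sim N^{-\sigma}$ and $\|u_0\|_{Z_{s,r}}\les N^{s-\sigma}\to0$. By Lemma \ref{Hs}, the solutions exist on a common interval $[0,T]$, with $\|u\|_{H^s}\les N^{s-\sigma}$ and $\|u\|=\|u_0\|$. Fix $t\in(0,T]$. Duhamel's formula gives
\begin{equation}\label{duh}
\|u(t)-e^{tL}u_0\|\les\sup_{[0,T]}\|u\|_{H^s}^{k-1}\|u_0\|=o(N^{-\sigma}).
\end{equation}
The Fourier transform of $e^{iNx_1}g$ is supported in $|\xi-Ne_1|\leq4$, and there $\p_{\xi_1}(\xi_1|\xi|^a)=(1+a)N^a+O(N^{a-1})$. By Plancherel's theorem,
\[
\big\|\big(x_1+(1+a)tN^a\big)e^{tL}(e^{iNx_1}g)\big\|\les1+N^{a-1}=o(N^a).
\]
On the ball $|x|\leq tN^a$ we have $x_1+(1+a)tN^a\geq atN^a$. As $e^{tL}$ commutes with taking real parts, the $L^2$ norm of $e^{tL}u_0$ on this ball is $o(N^{-\sigma})$. By \eqref{duh}, the same is true of $u(t)$. Since $\|u(t)\|\sim N^{-\sigma}$, we conclude that for large $N$
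\[
\|u(t)\|_{L^2_r}\geq(tN^a)^r\|u(t)\|_{L^2(|x|>tN^a)}\gtrsim t^rN^{ar-\sigma}\longrightarrow\infty .\qedhere
\]
\end{proof}

\end{document}
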